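\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheoremstyle{theorems}{5pt}{3pt}{\itshape}{0pt}{\scshape}{.}{5pt}{\thmnumber{#2} \thmname{#1}}
\theoremstyle{theorems}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}[Theo]{Proposition}
\newtheorem{Lemma}[Theo]{Lemma}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\End}{{\rm End}}
\newcommand{\rad}{{\rm rad}\,}
\newcommand{\Soc}{{\rm Soc}\,}
\newcommand{\oHom}{\overline{\rm Hom}}
\newcommand{\uHom}{\underline{\rm Hom}}
\newcommand{\oEnd}{\overline{\rm End}}
\newcommand{\uEnd}{\underline{\rm End}}
\newcommand{\Ga}{{\mathit\Gamma}}
\newcommand{\Sa}{{\mathit\Sigma}}

\begin{document}

\title[Existence of almost split sequences]{\sc A short proof of the existence theorem for almost split sequences in tri-exact categories}
\author{Claude}
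\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Liu and Niu's criterion for the existence of an almost split sequence with prescribed end terms in a tri-exact category. Its only homological input is the exactness of the Hom-Ext sequences. The characterization of an almost split sequence by one of its two morphisms, on which the earlier proofs rest, becomes a by-product. The same argument is valid in exact categories and in extriangulated categories.
\end{abstract}

\maketitle

\section*{Introduction}

Almost split sequences are usually obtained from a duality between extensions and stable morphisms. This is so for modules over a ring; see \cite{AUS}, for abelian and exact categories; see \cite{GR, LeZ, LNP}, and for triangulated categories; see \cite{Kra, RvdB}. Liu and Niu brought these settings together by means of tri-exact categories, the extension-closed subcategories of triangulated categories. Their main existence theorem \cite[(3.7)]{LN} gives two necessary and sufficient conditions, with no finiteness assumption, for two strongly indecomposable objects to be the end terms of an almost split sequence. The purpose of this note is to prove that theorem, in its full generality, by a shorter route.

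\medskip

The proof in \cite{LN} follows the one given for exact categories by Liu, Ng and Paquette; see \cite[Section 2]{LNP}. It has three stages. The first characterizes an almost split sequence by either one of its morphisms; see \cite[(3.4)]{LN}, which draws on \cite{AuR} and \cite[(2.4)--(2.6)]{Kra}. For direct proofs of this step in extriangulated categories, see \cite[Section 2]{INP} and \cite[(2.1)]{ZZ}. The second shows that the corresponding extension generates a simple module and yields non-degenerate pairings; see \cite[(3.5), (3.6)]{LN}. The third passes between these pairings and monomorphisms of functors.

Our observation is that the third stage can be made to do the work of the first two. If one prescribes the value of the monomorphism at the given extension, then constructing it requires only that the second morphism of the sequence be right almost split. Once constructed, the monomorphism forces the first morphism to be left almost split. These two implications and their duals form a closed cycle, which proves everything at once. Thus we need no prior characterization of almost split sequences, no simplicity of the module generated by the extension, and no diagram of triangles.

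\medskip

In Section 1, we fix our terminology. In Section 2, we record the Hom-Ext sequences of a tri-exact category and deduce the minimality of the morphisms in a non-split sequence; see (\ref{minimal}). The material of these two sections is standard.

\medskip

In Section 3, we establish the cycle; see (\ref{cycle}), and read off the existence theorem; see (\ref{main}). Several ingredients of the cycle are borrowed. The pairing defined by a linear form on extensions, and the factorization which makes it non-degenerate, go back to Gabriel and Roiter; see \cite[(9.3)]{GR}, and also \cite{LeZ, RvdB}. The computation which turns a monomorphism into a left almost split morphism is that of \cite[Section 2]{LNP} and \cite[(3.6)]{LN}. Linear forms vanishing on the radical are the classical means of extracting an almost split sequence from a duality; see \cite{AUS, Kra}. What we add is the use of such a form in the opposite direction, under a one-sided hypothesis, and the resulting cycle.

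\section{Preliminaries}

\noindent This section collects the notation and the definitions needed to state the theorem. Rings have an identity, and $gf$ denotes $f$ followed by $g$.

\medskip

\noindent{\sc 1) Modules.} A module homomorphism $M\to N$ is {\it socle essential} if either $\Soc N=0$ or its image contains a non-zero element of $\Soc N$. An {\it injective cogenerator} of a module $S$ is an injective module $I$ such that $S$ embeds in a product of copies of $I$. In particular, $\Hom(S,I)\ne 0$ if $S\ne 0$.

Let $A$ be a local ring. Since $A/\rad A$ is a division ring, the socle of an $A$-module consists of the elements annihilated by $\rad A$. Given a ring homomorphism $\Ga\to A$ and a left $\Ga$-module $I$, the group $\Hom_\Ga(A,I)$ is a left $A$-module by the rule $(aq)(b)=q(ba)$. Therefore,
\begin{equation}
\Soc \Hom_\Ga(A,I)=\{q \mid q(\rad A)=0\}\cong \Hom_\Ga(A/\rad A, I). \tag{S}
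\end{equation}
This socle is non-zero when $I$ is an injective cogenerator of the $\Ga$-module $A/\rad A$. The same holds for right modules.

\medskip

\noindent{\sc 2) Additive categories.} An object $X$ is {\it strongly indecomposable} if $\End(X)$ is local; we then put $S_X=\End(X)/\rad\End(X)$. In this case, if $u:X\to L$ is not a section, then $vu$ is non-invertible, and hence lies in $\rad \End(X)$, for every $v:L\to X$.

A morphism $f:X\to Y$ is {\it left almost split} if the morphisms with domain $X$ which factor through $f$ are precisely the non-sections. It is {\it left minimal} if every $h\in\End(Y)$ with $hf=f$ is invertible. {\it Right almost split} and {\it right minimal} morphisms are defined dually.

\section{Tri-exact structure and stable categories}

\noindent From now on, $\cC$ is a {\it tri-exact category}: a full subcategory of a triangulated category $\cA$ which contains the middle term of an exact triangle whenever it contains the two outer terms. All objects considered below lie in $\cC$.

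\medskip

The elements of $\Ext^1(Z,X)=\Hom_\cA(Z,X[1])$ are called {\it extensions}. Morphisms act on them by $u\delta=u[1]\circ\delta$ and $\delta v=\delta\circ v$. Every $\delta\in\Ext^1(Z,X)$ embeds in an exact triangle
$$X\xrightarrow{\ f\ } Y\xrightarrow{\ g\ } Z\xrightarrow{\ \delta\ } X[1]$$
with $Y\in\cC$, and one says that $\delta$ {\it defines} the sequence $X\to Y\to Z$. This sequence is {\it almost split} if $f$ is left minimal and left almost split, and $g$ is right minimal and right almost split.

The Hom functors of a triangulated category take exact triangles to long exact sequences; see \cite[(I.1.2)]{H}. Hence, for every object $L$, we have exact sequences
\begin{gather}
\Hom(Z,L)\xrightarrow{-\cdot g}\Hom(Y,L)\xrightarrow{-\cdot f}\Hom(X,L)\xrightarrow{-\cdot\delta}\Ext^1(Z,L)\xrightarrow{-\cdot g}\Ext^1(Y,L), \tag{E1}\\
\Hom(L,X)\xrightarrow{f\cdot-}\Hom(L,Y)\xrightarrow{g\cdot-}\Hom(L,Z)\xrightarrow{\delta\cdot-}\Ext^1(L,X)\xrightarrow{f\cdot-}\Ext^1(L,Y). \tag{E2}
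\end{gather}
We shall make no further use of $\cA$. In particular, $u:X\to L$ factors through $f$ if and only if $u\delta=0$, and $v:L\to Z$ factors through $g$ if and only if $\delta v=0$. Applied to the identities, this shows that $f$ is a section if and only if $\delta=0$, if and only if $g$ is a retraction.

\begin{Lemma}\label{minimal}
Let $X\xrightarrow{f}Y\xrightarrow{g}Z$ be defined by a non-zero extension, with $X$ and $Z$ strongly indecomposable. Then $f$ is left minimal and $g$ is right minimal.
\end{Lemma}

\noindent{\it Proof.} If $hf=f$, then (E1) gives $1-h=sg$ for some $s:Z\to Y$. As $g$ is not a retraction, $gs\in\rad\End(Z)$. Thus $1-gs$ is invertible, and $h=1-sg$ has the inverse $1+s(1-gs)^{-1}g$. The argument for $g$ is dual. \qed

\medskip

A morphism $v:L\to X$ is {\it injectively trivial} if $\Ext^1(M,v)=0$ for all $M$, and {\it projectively trivial} if $\Ext^1(v,M)=0$ for all $M$. The quotients of $\Hom(L,X)$ by these two ideals are written $\oHom(L,X)$ and $\uHom(L,X)$, and the classes of $v$ are written $\bar v$ and $\underline v$. By definition, $v\zeta$ depends only on $\bar v$, and $\zeta v$ only on $\underline v$. Hence $\Ext^1(Z,X)$ is a left $\oEnd(X)$-module and a right $\uEnd(Z)$-module. If $X$ is strongly indecomposable, then each of the rings $\oEnd(X)$ and $\uEnd(X)$ is either zero or local with residue division ring $S_X$.

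\section{Almost split sequences}

\noindent In this section, we prove the existence theorem. We fix the following data, as in \cite[(3.7)]{LN}:

\begin{enumerate}[(a)]
\item strongly indecomposable objects $X$ and $Z$ of $\cC$;
\item non-zero ring homomorphisms $\Ga\to \oEnd(X)$ and $\Sa\to \uEnd(Z)$;
\item an injective cogenerator ${}_\Ga I$ of the left $\Ga$-module $S_X$, and an injective cogenerator $I_\Sa$ of the right $\Sa$-module $S_Z$.
\end{enumerate}

\noindent By (b), the rings $A=\oEnd(X)$ and $B=\uEnd(Z)$ are non-zero, and hence local. We shall consider morphisms of functors
\begin{align*}
\Psi&: \Ext^1(Z,-)\to \Hom_\Ga(\oHom(-,X),{}_\Ga I),\\
\Phi&: \Ext^1(-,X)\to \Hom_\Sa(\uHom(Z,-),I_\Sa);
\end{align*}
the letters $\Psi$ and $\Phi$ are reserved for morphisms of these two types. The naturality of $\Psi$ says that
\begin{equation}
\Psi_{N}(u\zeta)(\bar v)=\Psi_L(\zeta)(\bar v\bar u) \tag{N}
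\end{equation}
for all $\zeta\in\Ext^1(Z,L)$, $u:L\to N$ and $v:N\to X$. In particular, the map $\Psi_X:\Ext^1(Z,X)\to\Hom_\Ga(A,{}_\Ga I)$ is left $A$-linear. Likewise, the map $\Phi_Z:\Ext^1(Z,X)\to\Hom_\Sa(B,I_\Sa)$ is right $B$-linear.

\medskip

The following statement is the cycle announced in the introduction.

\begin{Prop}\label{cycle}
Let $X\xrightarrow{f}Y\xrightarrow{g}Z$ be defined by a non-zero extension $\delta$. Then the following are equivalent.
\begin{enumerate}[$(1)$]
\item The morphism $g$ is right almost split.
\item There is a monomorphism $\Psi$ with $\Psi_X(\delta)\in\Soc\Hom_\Ga(A,{}_\Ga I)$.
\item The morphism $f$ is left almost split.
\item There is a monomorphism $\Phi$ with $\Phi_Z(\delta)\in\Soc\Hom_\Sa(B,I_\Sa)$.
\end{enumerate}
\end{Prop}

\noindent{\it Proof.} $(1)\Rightarrow(2)$. By (S), we can choose a non-zero $\Ga$-linear map $q:A\to {}_\Ga I$ with $q(\rad A)=0$. An element of $A$ which annihilates $\delta$ is not invertible, so it lies in $\rad A$. Therefore, $a\delta\mapsto q(a)$ is a well-defined $\Ga$-linear map $A\delta\to{}_\Ga I$. By injectivity, it extends to a $\Ga$-linear map $\psi:\Ext^1(Z,X)\to{}_\Ga I$. Put
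$$\Psi_L(\zeta)(\bar v)=\psi(v\zeta), \qquad \zeta\in\Ext^1(Z,L),\ \ v:L\to X.$$
This expression is additive in $\zeta$, is $\Ga$-linear in $\bar v$, and satisfies (N). Moreover, $\Psi_X(\delta)=q$ lies in the socle.

To see that $\Psi_L$ is injective, let $\zeta\ne0$ define a sequence $L\to M\xrightarrow{p}Z$. Since $p$ is not a retraction, it factors through $g$; that is, $\delta p=0$. The sequence (E1) of $\zeta$, evaluated at $X$, now gives $\delta=v\zeta$ for some $v:L\to X$. Hence $\Psi_L(\zeta)(a\bar v)=\psi(a\delta)=q(a)$ for all $a\in A$, and so $\Psi_L(\zeta)\neq0$.

\smallskip

$(2)\Rightarrow(3)$. Let $u:X\to L$ be a non-section. For every $v:L\to X$ we have $\bar v\bar u\in\rad A$, so (N) and (S) give
$$\Psi_L(u\delta)(\bar v)=\Psi_X(\delta)(\bar v\bar u)=0.$$
As $\Psi_L$ is injective, $u\delta=0$; that is, $u$ factors through $f$. Since $\delta\neq0$, the morphism $f$ is not a section. Thus it is left almost split.

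\smallskip

Reversing the arrows exchanges (E1) with (E2), the data attached to $X$ with those attached to $Z$, and $\Psi$ with $\Phi$. It turns the two arguments above into proofs of $(3)\Rightarrow(4)$ and $(4)\Rightarrow(1)$, which closes the cycle. \qed

\medskip

We can now deduce the theorem of Liu and Niu.

\begin{Theo}\label{main}
Let $\cC$ be a tri-exact category with data {\rm (a)}, {\rm (b)} and {\rm (c)} as above. Then the following are equivalent.
\begin{enumerate}[$(1)$]
\item The category $\cC$ has an almost split sequence $X\to Y\to Z$.
\item There is a monomorphism $\Psi: \Ext^1(Z,-)\to \Hom_\Ga(\oHom(-,X),{}_\Ga I)$ whose component $\Psi_X$ is socle essential as a map of left $\oEnd(X)$-modules.
\item There is a monomorphism $\Phi: \Ext^1(-,X)\to \Hom_\Sa(\uHom(Z,-),I_\Sa)$ whose component $\Phi_Z$ is socle essential as a map of right $\uEnd(Z)$-modules.
\end{enumerate}
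\end{Theo}

\noindent{\it Proof.} By Lemma \ref{minimal}, Statement (1) says that some non-zero $\delta\in\Ext^1(Z,X)$ satisfies conditions (1) and (3) of Proposition \ref{cycle}. The target of $\Psi_X$ has a non-zero socle by (S), so Statement (2) says that some non-zero $\delta$ satisfies condition (2) of that proposition. In the same way, Statement (3) says that some non-zero $\delta$ satisfies condition (4). Since the four conditions are equivalent, so are the three statements. \qed

\medskip

\noindent{\sc Remark.} (1) Proposition \ref{cycle} and Lemma \ref{minimal} also give \cite[(3.6)]{LN}, which recognizes the extensions defining almost split sequences. The proof yields a little more: for such an extension $\delta$, any non-zero element of the socle can be prescribed as $\Psi_X(\delta)$.

\smallskip

(2) If $X$ and $Z$ are strongly indecomposable and $\Ext^1(Z,X)\ne0$, then $A$ and $B$ are non-zero. Hence data (b) and (c) exist: take $\Ga=A$, $\Sa=B$, and injective envelopes of $S_X$ and $S_Z$. We thus recover the classical fact that a sequence with these end terms is almost split as soon as $f$ is left almost split or $g$ is right almost split.

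\smallskip

(3) We have used only that $\Ext^1$ is a biadditive functor and that each extension defines a sequence for which (E1) and (E2) are exact. These properties hold in every extriangulated category; see \cite[(3.3), (3.11)]{NP}, and in particular in every exact category. So Theorem \ref{main} holds there with the same proof. For exact categories, this avoids the passage to the derived category made in \cite[(2.7)--(2.9), (3.3)]{LN}.

\end{document}
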